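\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\ep}{\epsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\rs}{{\rm ss}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{guess}[theorem]{Conjecture}

\begin{document}

\title[The bounded isometry conjecture for nilmanifolds]{The bounded isometry conjecture for symplectic nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

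\begin{abstract}
We prove the bounded isometry conjecture of Lalonde and Polterovich for every compact nilmanifold with a left-invariant symplectic form. In particular, it holds for the Kodaira-Thurston manifold with any linear symplectic form, which answers a question of Han.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $(M,\omega)$ be a closed connected symplectic manifold, and write $\rho$ for the Hofer norm on $\Ham(M,\omega)$. Conjugation by a symplectomorphism $\phi$ is an isometry of $\Ham(M,\omega)$. Lalonde and Polterovich \cite{LP} measure how far this isometry moves points by
$$r(\phi):=\sup\,\{\rho(\phi f\phi^{-1}f^{-1})\mid f\in\Ham(M,\omega)\}.$$

\begin{definition}
We call $\phi$ bounded when $r(\phi)$ is finite, and unbounded otherwise.
\end{definition}

The bounded elements of the identity component $\Symp_0(M,\omega)$ form a group $BI_0(M,\omega)$, which contains $\Ham(M,\omega)$. The following was proposed in \cite{LP}.

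\begin{guess}[Bounded isometry conjecture]
$BI_0(M,\omega)=\Ham(M,\omega)$.
\end{guess}

Lalonde and Polterovich proved this for surfaces and for products of surfaces of positive genus. Lalonde and Pestieau \cite{LPe} allowed a further factor with $b_1=0$. Han proved it for the Kodaira-Thurston manifold with its standard form and for linear forms on $\mathbb T^4$ \cite{H1}, and later for linear forms on $\mathbb T^{2n}$ \cite{H2}. Campos-Apanco and Pedroza \cite{CP} studied manifolds whose first cohomology is carried by embedded punctured tori. The other linear forms on the Kodaira-Thurston manifold were left open in \cite[Question 8.1]{H1}.

Han's examples are \emph{symplectic nilmanifolds}. By this we mean quotients $M=\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group, $\Gamma$ is a lattice, and $\omega$ comes from a left-invariant symplectic form on $G$. Our main result covers this whole class.

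\begin{theorem}\label{main}
Every symplectic nilmanifold satisfies the bounded isometry conjecture.
\end{theorem}

There is no condition on the dimension, the nilpotency class, the lattice or the periods of $\omega$. We do use the invariance of $\omega$, and we make no claim about other forms or other manifolds. What we prove is the following more precise statement.

\begin{theorem}\label{precise}
Let $X$ be a left-invariant vector field on $G$ such that $\iota(X)\omega$ is closed. Then the symplectomorphism $\phi_X(\Gamma g)=\Gamma g\exp X$ is either the identity or unbounded.
\end{theorem}

\begin{cor}\label{kt}
The bounded isometry conjecture is true for every linear symplectic form on the Kodaira-Thurston manifold.
\end{cor}

As in \cite{LP,H1}, we work on the universal cover. If $\phi_X$ displaces the images of arbitrarily large balls of $G$, then it is unbounded. This observation reduces the problem to maps which translate the fibres of a bundle of isotropic tori. For those, the natural set to displace is a thin tube lying over a long straight segment. In general the tube crosses itself in $M$, and so fails to be displaced. We therefore replace displacement by a criterion involving microsupports of sheaves, based on \cite{Ta,GKS,AI}. Finitely many translates of the segment form a graph, and the sheaf we need is built on the tree which covers this graph.

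\medskip
\noindent\textbf{Organization of the paper:} Sections \ref{groups} and \ref{nil} describe the geometry of $G$ and $M$. Section \ref{sheaves} recalls what we need about sheaves, and Section \ref{hofer} gives the criterion for unboundedness. Fibrewise translations are treated in Sections \ref{fibrewise} and \ref{proofkey}. The two theorems are proved in Section \ref{proofmain}, and Corollary \ref{kt} in Section \ref{ktsec}.

\section{Symplectic nilpotent groups}\label{groups}

Our conventions are $\iota(X_H)\omega=dH$, and $\omega=dp\wedge dx$ on $T^*\R^d=\R^{2d}$. A \emph{ball} is a symplectically embedded closed standard ball. If $S_t$ is a path of symplectomorphisms of $\R^{2d}$ with Hamiltonian $K_t$, then
\begin{equation}\label{gauge}
(t,\tau,w)\mapsto(t,\ \tau+K_t(S_tw),\ S_tw)
\end{equation}
is a symplectomorphism of $T^*\R\times\R^{2d}$.

Let $G$ be a simply connected nilpotent group of dimension $2n$, with Lie algebra $\fg$ and a left-invariant symplectic form $\omega$. The equation $d\omega=0$ reads
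\begin{equation}\label{cocycle}
\omega([W_1,W_2],W_3)+\omega([W_2,W_3],W_1)+\omega([W_3,W_1],W_2)=0.
\end{equation}
For $W\in\fg$, let $\mu_W$ be the Hamiltonian of left multiplication by $\exp(sW)$ which vanishes at the identity. It is a polynomial in exponential coordinates, and
\begin{equation}\label{equiv}
\mu_W(g_1g_2)=\mu_{\Ad(g_1^{-1})W}(g_2)+\mu_W(g_1).
\end{equation}

We use the standard reduction by a central element, see \cite{BC}. If $Z\ne0$ is central in $\fg$, then $t:=\mu_Z$ is a homomorphism $G\to\R$. Put $G_1=\ker t$. The quotient $G'=G_1/\exp(\R Z)$ is again a symplectic nilpotent group. Choose $Y$ with $\omega(Z,Y)=1$, and put $\tau=-\mu_Y$. The functions $t$ and $\tau$ have constant nonzero bracket and complete flows, so
\begin{equation}\label{split}
g\mapsto(t,\tau,w),\qquad w=[\exp(-tY)g]\in G',
\end{equation}
is a symplectomorphism $G\to T^*\R\times G'$. It is polynomial, and so is its inverse.

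\begin{lemma}\label{linear}
Let $\fv\subset\fg$ be an abelian ideal. There is a polynomial symplectomorphism $G\to\R^{2n}$, with polynomial inverse, under which the functions $\mu_W$, $W\in\fv$, become linear.
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume $\fv\ne0$. Take a central $Z\ne0$ in $\fv$. By induction we identify $G'$ with $\R^{2n-2}$ so that the abelian ideal $\fv'=(\fv\cap Z^\omega)/\R Z$ has linear Hamiltonians. Thus $\fv'$ is a space of translation vectors in $\R^{2n-2}$. For $W\in\fv\cap Z^\omega$ with class $\bar W\in\fv'$, we have $\mu_W=\omega(\bar W,w)$ on $G_1$.

If $\fv\not\subset Z^\omega$, take $Y\in\fv$ in (\ref{split}). Then $\mu_Y=-\tau$, and (\ref{equiv}) gives $\mu_W=\omega(\bar W,w)+t\,\omega(W,Y)$ for $W\in\fv\cap Z^\omega$. This proves the lemma in that case.

Suppose $\fv\subset Z^\omega$. Then ${\rm ad}\,Y$ induces a nilpotent endomorphism $D$ of $\fv'$, and the form $\omega(D\,\cdot,\cdot)$ on $\fv'$ is symmetric by (\ref{cocycle}). Hence $D$ extends to an element of $\mathfrak{sp}(2n-2,\R)$. Passing to the nilpotent part of its Jordan decomposition, we may take the extension nilpotent. By (\ref{equiv}),
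$$\mu_W=\omega(\bar W,e^{tD}w)+\mu_W(\exp tY).$$
Choose a polynomial curve $w_0(t)$ with $\omega(\bar W,w_0(t))=\mu_W(\exp tY)$ for all $W$ in a complement of $\R Z$ in $\fv$. Now apply (\ref{gauge}) with $S_tw=e^{tD}w+w_0(t)$. These $\mu_W$ become linear, and $\mu_Z=t$ is unchanged.
\end{proof}

\begin{lemma}\label{affine}
Let $\psi(g)=g_0\,\alpha(g)$, where $g_0\in G$ and $\alpha$ is a unipotent automorphism of $G$ preserving $\omega$. If $\psi\ne id$, then $\psi$ displaces arbitrarily large balls of $G$.
\end{lemma}

\begin{proof}
We use induction again. Take a central $Z\neq0$ fixed by $\alpha$, and use the coordinates (\ref{split}). Then $t\circ\psi=t+t(g_0)$. If $t(g_0)\ne0$, then $\psi$ displaces a slab $\{|t|\leqslant\delta\}$, which contains balls of all sizes.

Otherwise $\psi(t,\tau,w)=(t,\tau+j(t,w),\psi_t(w))$. Here $j$ is a polynomial, and each $\psi_t$ is a map of $G'$ of the same kind as $\psi$. If some $\psi_{t_0}$ is not the identity, it displaces arbitrarily large balls $\mathcal B\subset G'$. For small $\delta$, the map $\psi$ then displaces $\{|t-t_0|\leqslant\delta,\ w\in\mathcal B\}$, which contains a ball of the same radius as $\mathcal B$.

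If all $\psi_t$ are the identity, then $j=j(t)$ because $\psi$ is symplectic, and $j\ne0$. For large $t_0$, the set $\{t\geqslant t_0,\ 0\leqslant\tau/j(t)\leqslant1/2\}\times G'$ is displaced. Its first factor is a strip of infinite area, so it contains balls of all sizes.
\end{proof}

\section{The nilmanifold}\label{nil}

Let $M=\Gamma\backslash G$ be a symplectic nilmanifold of positive dimension, with projection $\pi:G\to M$. We use the rational structure on $\fg$ given by $\Gamma$, see \cite[Chapter 5]{CG}.

Fix an ideal $\fa\subset\fg$ which is maximal among the rational isotropic ideals. It is nonzero because the centre of $\fg$ is rational, and it is abelian by (\ref{cocycle}). Put $m=\dim\fa$, $k=n-m$, and
$$A=\Gamma\cap\exp\fa,\qquad\bar G=G/\exp\fa,\qquad\bar\Gamma=\Gamma/A.$$
We regard $A$ as a lattice in $\fa$. The group $\bar\Gamma$ is a lattice in $\bar G$, so it acts on $\bar G$ freely and properly discontinuously.

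Let $y:G\to\fa^*$ be the map with $\langle y,W\rangle=\mu_W$ for $W\in\fa$. By Lemma \ref{linear}, it extends to a polynomial symplectomorphism
$$(y,\eta,w):G\to T^*\fa^*\times T^*\R^k,\qquad \eta\in\fa,$$
with polynomial inverse. Any global Darboux coordinates of this shape, polynomial or not, will be called \emph{adapted}. In adapted coordinates $\exp\fa$ acts by translation of $\eta$, and $(y,w)$ are coordinates on $\bar G$.

The fibres of $y$ are connected and tangent to the left-invariant distribution $\fa^\omega$. So they are the cosets $g\exp(\fa^\omega)$. Left translation identifies each reduced space $\{y\}\times\R^{2k}$ with the symplectic nilpotent group $\exp(\fa^\omega)/\exp\fa$.

By (\ref{equiv}), left multiplication induces an affine action of $G$ on $\fa^*$, whose linear part is dual to $\Ad$. The subgroup $\exp\fa$ acts trivially.

\begin{lemma}\label{faithful}
The action of $\bar\Gamma$ on $\fa^*$ is faithful.
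\end{lemma}

\begin{proof}
A nontrivial kernel would meet the centre of the nilpotent group $\bar\Gamma$, which is central in $\bar G$. So some $\exp W\in\Gamma$ would act trivially, with $W\notin\fa$ and $[\fg,W]\subset\fa$. Since $\exp W$ fixes $0\in\fa^*$, we have $W\in\fa^\omega$. Then $\fa+\R W$ is a larger rational isotropic ideal, a contradiction.
\end{proof}

\section{Sheaves and Hamiltonian flows}\label{sheaves}

This section contains known material. Put $\kk=\Z/2$. By a sheaf we mean an object of the unbounded derived category of sheaves of $\kk$-vector spaces. For the microsupport $SS$ see \cite{KS}, and \cite{RS} for the unbounded case. The microsupport of a direct sum lies in the closure of the union of the microsupports of the summands, see \cite{GV}.

Let $\Sigma$ be a manifold, and write $(x,z;\xi,\zeta)$ for points of $T^*(\Sigma\times\R)$. Let $\star$ be convolution in $z$. Tamarkin's category $\mathcal T(\Sigma)$ consists of the sheaves $F$ on $\Sigma\times\R$ for which $F\star\kk_{\{z\geqslant0\}}\to F$ is an isomorphism \cite{Ta,GS}. They satisfy $SS(F)\subset\{\zeta\geqslant0\}$. Put
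$$\rs(F):=\text{closure of }\{(x,-\xi/\zeta)\mid(x,z;\xi,\zeta)\in SS(F),\ \zeta>0\}\subset T^*\Sigma.$$
For a smooth function $u$ on $\Sigma$, the sheaf $T_uF:=F\star\kk_{\{z\geqslant u\}}$ is the image of $F$ under $z\mapsto z+u(x)$. Thus $\rs(T_uF)=\rs(F)+du$. If $u\leqslant u'$, there is a natural morphism $T_uF\to T_{u'}F$. For a constant $c\geqslant0$ we denote the morphism $F\to T_cF$ by $\kappa_c$.

We call $F$ \emph{confined} if it has compact support and $\zeta>0$ on $SS(F)$ away from the zero section. Then $\rs(F)$ is compact.

A \emph{connection} over $\Sigma$ is a smooth family of covectors $\sigma(y,w)\in T^*_y\Sigma$, where $y\in\Sigma$ and $w\in T^*\R^d$, which vanishes for $w$ outside a compact set. Along a path $y(s)$ it defines the Hamiltonian $\langle\sigma(y(s),\cdot),\dot y(s)\rangle$. The \emph{transport} along the path is the flow of this Hamiltonian, lifted in the usual way to a contact flow of $T^*\R^d\times\R$. The sign is such that the constant $1$ generates $\partial_z$. The connection is \emph{flat} if the transport depends only on the end points. For $d=0$, a flat connection is an exact $1$-form.

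\begin{theorem}[{\cite[Theorem 3.7, Remark 3.9, Proposition 3.12]{GKS}, \cite{GS}}]\label{gks}
Let $\sigma$ be a flat connection over a contractible manifold $\Sigma$, with transport $\Psi_y$ from a base point $y_0$. There is a functor $F\mapsto\mathcal F$ from $\mathcal T(\R^d)$ to $\mathcal T(\Sigma\times\R^d)$, compatible with $T_c$ and $\kappa_c$, with two properties: $\mathcal F$ restricts to $F$ over $y_0$, and away from the zero section $SS(\mathcal F)$ is the trace of $SS(F)$ under the homogeneous lift of $\Psi$. In particular,
$$\rs(\mathcal F)\subset\{(y,\sigma(y,w),w)\mid w\in\Psi_y(\rs(F))\}.$$
If $F$ has compact support, the support of $\mathcal F$ is proper over $\Sigma$. If $\Sigma$ is an interval, the two properties determine $\mathcal F$.
\end{theorem}

For $\Sigma=\R$, this transports $F$ along the flow of a compactly supported Hamiltonian $H$ to sheaves $F_s$. A confined sheaf can be transported along any complete Hamiltonian flow. Indeed, one cuts off $H$ away from the trajectories of $\rs(F)$, and the result is independent of the cut-off by uniqueness. If $H=1$ near $\rs(F)$, then $F_s\cong T_sF$.

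Suppose that $a\leqslant H\leqslant b$. Then $-b\zeta\leqslant\varsigma\leqslant-a\zeta$ on $SS(\mathcal F)$, where $\varsigma$ is dual to $s$. The microlocal cut-off lemma \cite[Proposition 5.2.3]{KS} gives a morphism from $\mathcal F$ to its translate by any vector of the dual cone in the $(z,s)$-plane. These morphisms are functorial and compatible with addition of vectors. As in \cite{GS,AI}, the vectors $(-a,-1)$ and $(b,1)$ give morphisms, natural in $F$,
\begin{equation}\label{cont}
T_aF_s\longrightarrow F_{s+1}\longrightarrow T_bF_s .
\end{equation}
Their composite in either order is $\kappa_{b-a}$. If $a=0$ and $H$ has compact support disjoint from $\rs(F)$, then $\varsigma=0$ on $SS(\mathcal F)$, and the first arrow is an isomorphism.

\section{The Hofer norm}\label{hofer}

In this section $M$ is a closed symplectic manifold, and $\pi:T^*\R^n\to M$ is a symplectic covering. Transport along a Hamiltonian $H$ on $M$ means transport along $H\circ\pi$.

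\begin{lemma}\label{loop}
Suppose that $H_s$, $0\leqslant s\leqslant1$, generates a loop in $\Ham(M,\omega)$, and that $\int_0^1\int_MH_s\,\omega^n\,ds=0$. Then $E_1\cong E$ for every confined $E\in\mathcal T(\R^n)$.
\end{lemma}

\begin{proof}
Since $M$ is aspherical, the orbits of the loop are contractible and have zero Maslov index and zero action \cite{Se,Sch}. So the loop lifts to a loop of symplectomorphisms of $T^*\R^n$. The group of all such symplectomorphisms retracts to ${\rm Sp}(2n,\R)$ by rescaling, and the Maslov index vanishes, so the lifted loop is contractible. The action vanishes, so the contact lift is also a loop. It is contractible too, because the contact lifts of a given symplectomorphism form a copy of $\R$.

We obtain a family of contact lifts, parametrized by a square, which is the given loop on one side and the identity on the other three. Cut off the Hamiltonians in the $s$-direction outside a large ball, so that the family is unchanged over a neighbourhood of $\rs(E)$. Apply Theorem \ref{gks}. Along three sides of the square the microsupport does not move, so the resulting sheaf is constant there. Hence $E_1\cong E$.
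\end{proof}

Fix a positive integer $R$ and a point $x_0\in\R^n$. To $F\in\mathcal T(\R^n)$ we attach the persistence module of stalks
$$V(F)(c):=H^0(F)_{(x_0,R-c)},\qquad c\in\R,$$
with structure maps induced by $\kappa$. Note that $V(T_aF)(c)=V(F)(c+a)$.

\begin{prop}\label{criterion}
Let $\phi\in\Symp(M,\omega)$, let $H:M\to[0,1]$ be smooth, and let $E\to F$ be a morphism in $\mathcal T(\R^n)$ with $E$ confined. Assume the following.
\begin{enumerate}
\item[(a)] $H\circ\phi^{-1}=1$ near $\pi(\rs(E))$.
\item[(b)] There is a compactly supported $H^c:T^*\R^n\to[0,1]$, with support disjoint from $\rs(F)$, which equals $H\circ\pi$ near the trajectories of $H\circ\pi$ of duration $R$ starting on $\rs(E)$.
\item[(c)] $V(E)$ is the interval module of $(0,R]$, the map $V(E)\to V(F)$ is injective, and $\kappa_R$ vanishes on $F$.
\end{enumerate}
Then $R\leqslant6(r(\phi)+1)$.
\end{prop}

\begin{proof}
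Put $C=r(\phi)+1$, and suppose that $R>6C$. Let $E_s$ and $F_s$ be the transports along $H^c$, for $s=0,\dots,R$. By (b), $E_s$ is also the transport along $H$.

Let $f_s$ be the flow of $H$. The flow $\phi f_s\phi^{-1}$ is generated by $H\circ\phi^{-1}$, so it transports $E$ to $T_sE$ by (a). The diffeomorphism $f_s(\phi f_s\phi^{-1})^{-1}$ has Hofer norm at most $r(\phi)$. After reparametrizing time, it is generated by a Hamiltonian of mean zero and absolute value at most $C$. The functions $H$ and $H\circ\phi^{-1}$ have the same mean, so by Lemma \ref{loop} this Hamiltonian transports $T_sE$ to $E_s$. By (\ref{cont}), the module
$$V_s:=V(T_{-s}E_s)$$
is therefore $C$-interleaved with $V_0=V(E)$.

Let $J_s$ be the image of $V_s(R/3)\to V_s(2R/3)$. This map factors through $V_0(R/3+C)$, so $\dim J_s\leqslant1$. On the other hand, the map
$$V_s(R/3-1)\to V_s(2R/3)$$
is nonzero, because the nonzero map $V_0(R/3-1-C)\to V_0(2R/3+C)$ factors through it. Apply (\ref{cont}) to $H^c$, with $a=0$ and $b=1$. For $s<R$, the displayed map factors as
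$$V_s(R/3-1)\to V_{s+1}(R/3)\to V_{s+1}(2R/3)\to V_s(2R/3).$$
So the morphism $V_{s+1}\to V_s$ sends $J_{s+1}$ onto $J_s\ne0$. It follows that $V_R\to V_0$ is nonzero. By (c), the composite $E_R\to T_RE\to T_RF$ is nonzero.

By naturality this composite factors through $F_R\to T_RF$. But $F\to F_R$ is an isomorphism by (b), and $F\to F_R\to T_RF$ is $\kappa_R=0$. This is a contradiction.
\end{proof}

The bound does not depend on the choice of $\pi$. The first consequence is a version of the displacement argument of \cite{LP}.

\begin{cor}\label{displace}
If $\phi$ displaces $\pi(\mathcal B)$ for arbitrarily large balls $\mathcal B\subset T^*\R^n$, then $\phi$ is unbounded.
\end{cor}

\begin{proof}
Given $R$, choose a compactly supported $b:\R^n\to[0,R]$ with $b(0)=R$. Take $E=F=\kk_{\{0\leqslant z<b\}}$ and $x_0=0$. An embedding of a closed ball extends to a symplectomorphism of $T^*\R^n$. So after changing $\pi$ we may assume that $\rs(E)\subset\mathcal B$. Choose $H$ equal to $1$ near $\phi^{-1}\pi(\mathcal B)$ and to $0$ near $\pi(\mathcal B)$. Proposition \ref{criterion} applies with $H^c=0$.
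\end{proof}

\section{Fibrewise translations}\label{fibrewise}

We return to the notation of Section \ref{nil}. The main step of the paper is the following.

\begin{prop}\label{key}
Suppose that $\phi\in\Symp(M,\omega)$ has a lift of the form
$$\psi(y,\eta,w)=(y,\eta+dh(y),w),$$
where $h$ is a polynomial on $\fa^*$ and $dh$ is not a constant lying in $A$. Then $\phi$ is unbounded.
\end{prop}

The map $\psi$ is the time-one flow of $h(y)$, so it has this form in all adapted coordinates. In this section we choose the coordinates. The proof is completed in Section \ref{proofkey}.

\subsection*{A line in $\fa^*$}
Choose a primitive element $Z\in A$ which is central in $\fg$. The vectors $v$ of the dual lattice with $\langle v,Z\rangle=1$ generate that lattice. So for one of them $\partial_vh$ is not an integer constant. Complete $Z$ to a basis of $A$ by elements annihilated by $v$. Write accordingly
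$$y=(t,y'),\qquad\eta=(\tau,\eta'),$$
so that $t=\mu_Z$, $v=\partial_t$ and $Z=\partial_\tau$. If $m=1$, the primed variables are absent.

Every $\gamma\in\Gamma$ changes $t$ by a constant. Unless $y'\circ\gamma=y'$ identically, the constants $c$ for which $\gamma$ preserves the line $\{y'=c\}$ lie in a proper affine subspace. Choose a generic $c$, and shift $y'$ so that $c=0$. The line $\ell=\{y'=0\}\subset\fa^*$ then has two properties:
\begin{itemize}
\item the polynomial $P(t):=\partial_th(t,0)$ is not an integer constant;
\item the stabilizer $\Theta\subset\Gamma$ of $\ell$ acts on $\fa^*$ by translations along $v$.
\end{itemize}

\begin{lemma}\label{stab}
There are adapted coordinates in which one of the following holds.
\begin{enumerate}
\item[(i)] For every $\theta\in\Theta$, the function $\tau\circ\theta-\tau$ is an integer constant over $\ell$.
\item[(ii)] We have $k\geqslant1$, and for every compact interval $I\subset\ell$ there is a neighbourhood $O$ of $0\in\R^k$ such that $I\times T^*O\subset\bar G$ is disjoint from its translates by $\Theta\setminus A$.
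\end{enumerate}
\end{lemma}

\begin{proof}
If $\Theta=A$, then (i) holds. Assume that $\Theta\ne A$.

Let $\fh$ be the centralizer of $\fa$ in $\fg$. It is a rational ideal, and $\exp\fh$ consists of the elements which act on $\fa^*$ by translations. By Lemma \ref{faithful}, commutators in $\Gamma\cap\exp\fh$ lie in $A$. Hence $[\fh,\fh]\subset\fa$. The kernel $\fh_0=\fh\cap\fa^\omega$ of the action on $\fa^*$ is an ideal of $\fg$, and $\fh_0/\fa$ is an abelian ideal of $\fa^\omega/\fa$. By Lemma \ref{linear}, we can choose $w$ so that each $W\in\fh_0$ acts on the reduced space over $(t,y')=(0,0)$ as translation by a vector $\bar W$. Here $\bar W=0$ only for $W\in\fa$.

Let $\ft\subset\fh$ be the span of $\log\Theta$. An element $W\in\ft$ moves $\fa^*$ with velocity $s(W)v$, where $s$ is a nonzero linear form on $\ft$. Choose $Y\in\ft$ with $s(Y)=1$. As in (\ref{split}), put $\tau=-\mu_Y$, and extend $(\eta',w)$ from $\{t=0\}$ so that they are invariant under $Y$. These coordinates are adapted. Define
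$$c(W_1,W_2):=\langle v,[W_1,W_2]\rangle,\qquad W_1,W_2\in\ft .$$
For $W\in\ft\cap\fh_0$, formula (\ref{equiv}) shows that $\exp(sY)\exp W$ acts over $\ell$ by
$$(t,\tau,w)\mapsto(t+s,\ \tau+c(W,Y)\,t+{\rm const},\ w+\bar W).$$
In particular $\ft/\fa$ is a space of translations of $(t,w)$, and $\Theta/A$ is a lattice in it.

Suppose that $c=0$. Then $\Theta$ acts on $(t,\tau,w)$ by translations. These are generated by $\partial_\tau$ and by lifts of a basis of $\Theta/A$. Add to $\tau$ a linear function of $(t,w)$ so that it vanishes on these lifts. Complete $t$ and the new $\tau$ to linear Darboux coordinates on the $(t,\tau,w)$-space. Then (i) holds.

Suppose that $c\ne0$. The form $c$ is integral on $\log\Theta$, and (\ref{cocycle}) becomes
$$c(W_1,W_2)s(W_3)+c(W_2,W_3)s(W_1)+c(W_3,W_1)s(W_2)=0.$$
So the group $s(\log\Theta)\subset\R$ has rank at most $2$. It is isomorphic to $\Theta/A$ by Lemma \ref{faithful}. Since $c$ is a nonzero alternating form on $\ft/\fa$, that space has dimension exactly $2$. It is spanned by $\partial_t$ and a vector $\bar W\ne0$. Choose linear Darboux coordinates $w=(x,p)$ with $\bar W=\partial_{x_1}$. An element of $\Theta/A$ which fixes $x_1$ is a translation along $\partial_t$. We may exclude such elements, other than the identity, by choosing $Y$ at the outset with irrational direction in $\ft/\fa$. Then the nontrivial elements of the lattice $\Theta/A$ which move $t$ by at most the length of $I$ move $x_1$ by at least a fixed positive amount. This gives (ii).
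\end{proof}

\subsection*{The numerical data}
Write $\|\cdot\|$ for the distance to $\Z$. If $P$ is constant, put $\beta=P$. Otherwise put $\beta=1/2$, and replace $\phi$ by its inverse if necessary, so that $P(t)\to-\infty$ as $t\to+\infty$. In both cases let
$$\ep=\|\beta\|/4>0.$$

Fix a positive integer $R$. We can choose a compact interval $I\subset\ell$, a point $t_0\in I$, and a smooth function $a:\R\to[0,R]$ supported in the interior of $I$, such that
\begin{equation}\label{data}
P\text{ is nonincreasing on }I,\qquad P(t_0)\in\beta+\Z,\qquad a(t_0)=R,\qquad|a'|<\ep .
\end{equation}
Choose also a smooth $b:\R^k\to[0,R]$ with $b(0)=R$, supported in a closed disc. In case (ii), take this disc inside $O$. Let $L\subset T^*\R^k$ be the union of the graphs of $0$ and $db$ over the disc. The sheaf
$$F_0:=\kk_{\{0\leqslant z<b\}}\in\mathcal T(\R^k)$$
is confined, $\rs(F_0)\subset L$, and $\kappa_R$ vanishes on $F_0$. For $k=0$ this means that $L$ is a point and $F_0=\kk_{[0,R)}$.

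\subsection*{Sections over the translates of $I$}
For $\gamma\in\Gamma$ put $\tau_\gamma=\tau\circ\gamma^{-1}$. Modulo $\Z$, this function depends only on the class of $\gamma$ in $\bar\Gamma$ and is defined on $G/A$. It has the form
\begin{equation}\label{taugamma}
\tau_\gamma=\langle v_\gamma,\eta\rangle+(\text{a function of }(y,w)),
\end{equation}
where $v_\gamma$ is the image of $v$ under the linear part of $\gamma$. Thus $v_\gamma$ is the direction of the line $\gamma\ell$, and $\langle v_\gamma,Z\rangle=1$. Given a map $\sigma(y,w)$ with values in $\fa/A$, we write $\tau_\gamma(\sigma)$ for $\tau_\gamma(y,\sigma(y,w),w)$.

\begin{lemma}\label{section}
After a change of adapted coordinates, there is a compact neighbourhood $\Omega$ of $L$ such that $N:=I\times\Omega\subset\bar G$ has the following property. Let $\Phi\subset\bar\Gamma$ be any finite set containing $1$, and put $\Delta=\bigcup_{\gamma\in\Phi}\gamma I\subset\fa^*$. Then there is a smooth map $\sigma(y,w)\in\fa/A$, defined for $y$ near $\Delta$ and all $w$, such that
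\begin{equation}\label{sigma}
\|\tau_\gamma(\sigma)-\beta\|\leqslant\ep\ \text{ on }\gamma N\quad(\gamma\in\Phi),\qquad\quad\|\tau(\sigma)-\beta\|=0\ \text{ on }N.
\end{equation}
If $k\geqslant1$, then $\sigma$ comes from a compactly supported map with values in $\fa$.
\end{lemma}

\begin{proof}
It is enough to achieve $\|\tau_\gamma(\sigma)-\beta\|<\ep/2$ on each $\gamma N$. We then obtain equality on $N$ by adding $\vartheta Z$ to $\sigma$, where $\vartheta$ is a suitable compactly supported function with $|\vartheta|<\ep/2$. This changes every $\tau_\gamma(\sigma)$ by $\vartheta$.

\medskip
\noindent\textbf{Case 1.} $k=0$.

Here $\bar G=\fa^*$, $N=I$, and (i) holds. Let $\mathcal C$ be the finite set of points of $I$ which lie on some $\gamma I$ with $\gamma\ell\ne\ell$. The action of $\bar\Gamma$ on $\fa^*$ is free. So we can mark, $\bar\Gamma$-equivariantly, one point of $G/A$ above each point of $\bar\Gamma\mathcal C$. By (i), marked points above the same $\Theta$-orbit in $\ell$ have the same value of $\tau$ modulo $\Z$. These orbits are discrete. Subtracting a $\Theta$-invariant function of $t$ from $\tau$, we arrange that $\tau\in\Z$ at the marked points above $\mathcal C$. Property (i) is preserved.

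Suppose that $y$ lies on two of the segments $\gamma I$, $\gamma\in\Phi$, with different lines. Then $\gamma^{-1}y\in\mathcal C$ for every segment $\gamma I$ through $y$. Let $\sigma(y)$ be the marked point above $y$, translated by $\beta Z$. It satisfies $\tau_\gamma(\sigma)\in\beta+\Z$ for all these $\gamma$.

Over a line $\gamma\ell$, the condition $\tau_\gamma\in\beta+\Z$ defines a bundle of connected tori in $G/A$. By (i), this bundle depends only on the line. So $\sigma$ extends continuously over $\Delta$ subject to these conditions. Extend it to a neighbourhood of $\Delta$, and approximate it by a smooth map.

\medskip
\noindent\textbf{Case 2.} $k\geqslant1$.

If (i) holds, choose representatives in $\Gamma$ for the elements of $\bar\Gamma$ so that $\tau_\gamma=\tau_{\gamma'}$ over $\gamma\ell$ whenever $\gamma\ell=\gamma'\ell$. This is done by multiplying by powers of $\exp Z$. If (ii) holds, choose any representatives.

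We first remove triple points. Let $S_t$ be a $C^\infty$-small path of compactly supported Hamiltonian diffeomorphisms of $\R^{2k}$, and put
$$K=\{(t,w)\mid t\in I,\ w\in S_tL\}\subset\ell\times\R^{2k}.$$
We claim that, for a generic path, no point belongs to three translates of $K$ lying over three different lines. We may take one of the translates to be $K$ itself. By proper discontinuity there are finitely many choices $\gamma_1K,\gamma_2K$ for the other two. The three lines have at most one common point $y$. The triples
$$(e,\gamma_1^{-1}e,\gamma_2^{-1}e),\qquad e\in\{y\}\times\R^{2k},$$
form a manifold of dimension $2k$. Each triple consists of three distinct points of $\ell\times\R^{2k}$, since $\bar\Gamma$ acts freely on $\bar G$. By varying the path, we can move the values of $S_t^{-1}w$ at three distinct points $(t,w)$ independently. The condition that all three values lie in $L$ has codimension $3k>2k$. So the claim follows from Sard's theorem.

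Use (\ref{gauge}) to take $S_t^{-1}w$ as the new coordinate $w$. Then $K=I\times L$, and we may assume that $\tau$ changes by less than $\ep/4$. If $\Omega$ is small enough, each point of $\bar G$ belongs to translates of $N$ over at most two lines. In case (i), two functions $\tau_\gamma$ belonging to the same line differ over it by less than $\ep/2$. In case (ii), different translates of $N$ over the same line are disjoint.

For $e\in\bar G$, consider the set of $\eta\in\fa$ such that $|\tau_\gamma(e,\eta)-\beta|<\ep/2$ for all $\gamma\in\Phi$ with $e\in\gamma N$. It is convex by (\ref{taugamma}). It is nonempty: we can solve $\tau_\gamma=\beta$ for one $\gamma$ on each of the at most two lines, because different lines through a point have independent directions. A solution at $e$ remains a solution near $e$. A partition of unity now gives $\sigma$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

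Use the coordinates of Lemma \ref{section} to identify $G$ with $T^*(\fa^*\times\R^k)$. We shall construct $H$, $F$ and $E$ as in Proposition \ref{criterion}. The function $H$ and the sheaf $E$ depend on a width $\delta\in(0,1]$, which is chosen last.

\medskip
\noindent\textbf{Step 1. The Hamiltonian.}
Choose a smooth function $q(t,\tau,w)$ with values in $[0,1]$ and period $1$ in $\tau$, such that
\begin{gather*}
\supp q\subset\{t\in I,\ \|\tau\|\leqslant2\ep,\ w\in\Omega\},\\
q=1\ \text{ near }\ \{t\in\supp a,\ \|\tau\|\leqslant\ep,\ w\in L\}.
\end{gather*}
Let $\chi:\R^{m-1}\to[0,1]$ be smooth, supported in $\{|y'|\leqslant1\}$, and equal to $1$ for $|y'|\leqslant1/2$. The function $H_0=\chi(y'/\delta)\,q$ is $A$-invariant. Define $H:M\to[0,1]$ by the locally finite product
$$H\circ\pi=1-\prod_{\gamma\in\bar\Gamma}(1-H_0\circ\gamma^{-1}).$$
Then $H\circ\pi=1$ wherever $H_0=1$.

The support of $H_0$ lies over the compact set $Q=\{t\in I,\ |y'|\leqslant1,\ w\in\Omega\}$ in $\bar G$. The derivatives of $H_0$ in $y'$ contribute only to the $\eta'$-component of $X_{H_0}$. So the projection of $X_{H_0}$ to $\bar G$ is bounded independently of $\delta$. At each point, $X_{H\circ\pi}$ is a combination of a bounded number of translates of $X_{H_0}$, with coefficients in $[0,1]$. Hence its projection to $\bar G$ is also bounded independently of $\delta$, with respect to a left-invariant metric.

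It follows that there is a compact set $Q'\subset\bar G$, \emph{independent of $\delta$}, such that all trajectories of duration $R$ starting over $Q$ stay over the interior of $Q'$. Put
$$\Phi=\{\gamma\in\bar\Gamma\mid\gamma Q\cap Q'\ne\emptyset\},$$
and let $\Delta$ and $\sigma$ be given by Lemma \ref{section}.

\medskip
\noindent\textbf{Step 2. A flat connection.}
Regard $\Delta$ as a finite graph with straight edges, having $y_0=(t_0,0)$ as a vertex. Let $\Delta_0$ be the component containing $I$. Let $U$ be the union of small round open neighbourhoods of the vertices of $\Delta_0$ and much thinner convex open tubes around its edges. We take $U$ so small that $\sigma$ is defined over it and its closure misses $\Delta\setminus\Delta_0$.

There is a smooth map $\nu:U\to\Delta_0$ such that $\nu$ fixes the vertices, sends each edge to itself, and locally takes values in a single edge, and such that the segment $[\nu(y),y]$ lies in $U$. To define it, collapse each round neighbourhood to its centre. On a tube, project orthogonally to the edge, and compose with a self-map of the edge which collapses suitable neighbourhoods of its ends. In particular $\Delta_0\subset U$ is a homotopy equivalence. So the universal cover $\hat U$ is contractible, and the preimage of $\Delta_0$ in $\hat U$ is a tree. Fix a point $\hat y_0\in\hat U$ above $y_0$.

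Lift $\sigma$ to an $\fa$-valued map on $\hat U\times\R^{2k}$, compactly supported in $w$. This is a connection over $\hat U$, in general not flat. Join $\hat y_0$ to $\hat y\in\hat U$ by following first the tree and then the lift of $[\nu(y),y]$ which ends at $\hat y$. Let $\Psi_{\hat y}$ be the transport of $\sigma$ along this path. It depends smoothly on $\hat y$, so it is the transport of a flat connection $\sigma'$ over $\hat U$.

Moving $\hat y_0$ in the tree composes all $\Psi_{\hat y}$ on the right with a fixed map, and does not change $\sigma'$. Adding a constant to $\sigma$ adds the same constant to $\sigma'$. Therefore $\sigma'$ descends to a smooth map $U\times\R^{2k}\to\fa/A$.

If $\hat y$ lies on the tree, then so does the path to $\hat y$. Hence $\sigma'$ and $\sigma$ have the same transport along the tree, which means that $\sigma'-\sigma$ annihilates the direction of each edge. By (\ref{taugamma}), the map $\sigma'$ also satisfies (\ref{sigma}) for all $\gamma\in\Phi$ with $\gamma I\subset\Delta_0$.

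\medskip
\noindent\textbf{Step 3. The sheaf $F$.}
Apply Theorem \ref{gks} to $\sigma'$ and $F_0$, and call the result $\hat F\in\mathcal T(\hat U\times\R^k)$. Let $F$ be its direct image with proper supports under the local diffeomorphism $\hat U\to\fa^*$. The morphism $\kappa_R$ vanishes on $F_0$, hence on $\hat F$ and on $F$.

Over $U$, the sheaf $F$ is locally the direct sum of the sheets of $\hat F$. It vanishes outside the closure of $U$. So $\rs(F)$ is contained in the closed $A$-invariant set
$$S=\{y\in U,\ \eta=\sigma'(y,w)\bmod A\}\ \cup\ \{y\in\partial U\}.$$
Let $\gamma\in\Phi$. Over $\gamma N$, every point of $S$ has $\|\tau_\gamma\|\geqslant\|\beta\|-\ep=3\ep$ by (\ref{sigma}). As $\delta\to0$, the set $\gamma(\supp H_0)$ eventually lies in any given $A$-invariant neighbourhood of
$$\{(y,w)\in\gamma N,\ \|\tau_\gamma\|\leqslant2\ep\}.$$
The latter set is compact modulo $A$ and disjoint from $S$. Since $\Phi$ is finite, for all small $\delta$ we have
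\begin{equation}\label{disjoint}
\rs(F)\cap\gamma(\supp H_0)=\emptyset\qquad(\gamma\in\Phi).
\end{equation}

\medskip
\noindent\textbf{Step 4. The sheaf $E$.}
Choose $\delta_1>0$ so that $U_1=\{t\in{\rm int}\,I,\ |y'|<\delta_1\}$ lies in $U$, and assume that $\delta<\delta_1$. Let $F_1$ be the sheet of $\hat F$ over $U_1$ which contains $\hat y_0$. It is a direct summand of the restriction of $F$ over $U_1$. Put
$$u_0=\int_{t_0}^t\big(P(s)-P(t_0)\big)\,ds,\qquad u_1=u_0+a(t)\,\chi(3y'/\delta).$$
By (\ref{data}), $u_0\leqslant0$ on $U_1$. Define
$$E=F_1\star\kk_{\{u_0\leqslant z<u_1\}} .$$
This sheaf has compact support over $U_1$, and we extend it by zero. Over $U_1$ there is a distinguished triangle
\begin{equation}\label{triangle}
E\to T_{u_0}F_1\to T_{u_1}F_1\xrightarrow{+1}.
\end{equation}
It shows that $E$ is confined. The composite $E\to T_{u_0}F_1\to F_1$ gives a morphism $E\to F$.

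\medskip
\noindent\textbf{Step 5. The hypotheses of Proposition \ref{criterion}.}

(a) By the equality in (\ref{sigma}), the transport along $I$ is generated on $\Omega$ by a constant in $\beta+\Z$. So over $I$ we have $\tau\in\beta+\Z$ and $w\in L$ on $\rs(F_1)$. By Theorem \ref{gks}, the same holds over $\{t\in\supp a,\ |y'|\leqslant\delta\}$, up to errors which tend to $0$ with $\delta$.

By (\ref{triangle}), a point of $\rs(E)$ arises from a point of $\rs(F_1)$ by adding $du_0$ or $du_1$. This adds $P(t)-P(t_0)$ to $\tau$, and possibly also the term $a'\chi$. The map $\psi^{-1}$ subtracts $\partial_th(t,y')=P(t)+O(\delta)$. So by (\ref{data}), for small $\delta$, every point of $\psi^{-1}(\rs(E))$ satisfies
$$t\in\supp a,\qquad|y'|\leqslant\delta/3,\qquad\|\tau\|\leqslant\ep,$$
and has $w$ as close to $L$ as we wish. Hence $H_0=1$ near $\psi^{-1}(\rs(E))$, which gives (a).

(b) The set $\rs(E)$ is compact and lies over $Q$. Its trajectories of duration $R$ form a compact set lying over the interior of $Q'$. Let $H^c$ be the product of $H\circ\pi$ with a compactly supported cut-off function, supported over the interior of $Q'$ and equal to $1$ near these trajectories. Then $\supp H^c\subset\bigcup_{\gamma\in\Phi}\gamma(\supp H_0)$, so (b) follows from (\ref{disjoint}).

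(c) Take $x_0=(y_0,0)$. Over this point $F_1=\kk_{[0,R)}$, $u_0=0$ and $u_1=R$. So (\ref{triangle}) restricts to a triangle $E|_{x_0}\to\kk_{[0,R)}\to\kk_{[R,2R)}$. Hence $V(E)\to V(F_1)$ is an isomorphism. The module $V(F_1)$ is the interval module of $(0,R]$, and it is a summand of $V(F)$. We saw in Step 3 that $\kappa_R$ vanishes on $F$.

\medskip
Proposition \ref{criterion} now gives $R\leqslant6(r(\phi)+1)$. Since $R$ was arbitrary, $\phi$ is unbounded. \qed

\section{Proof of Theorems \ref{main} and \ref{precise}}\label{proofmain}

\noindent\textbf{Proof of Theorem \ref{precise}.}
Let $\widetilde\phi(g)=g\exp X$. This symplectomorphism commutes with left multiplication, so it changes each $\mu_W$ by a constant. Thus it acts on $\bar G$ and covers a translation of $\fa^*$.

We first record how Corollary \ref{displace} will be used. Let $y_0\in\fa^*$, and let $\mathcal B\subset\R^{2k}$ be a ball. Suppose that in $\bar G$
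\begin{equation}\label{moved}
\widetilde\phi(\{y_0\}\times\mathcal B)\ \cap\ \bar\Gamma(\{y_0\}\times\mathcal B)=\emptyset .
\end{equation}
By proper discontinuity, this remains true when $\{y_0\}$ is replaced by a small neighbourhood $D$. Then $\phi_X$ displaces the image of $T^*D\times\mathcal B\subset G$. This set contains a ball of the same radius as $\mathcal B$, and balls of all radii if $k=0$. So $\phi_X$ is unbounded if (\ref{moved}) holds for arbitrarily large $\mathcal B$, or if it holds and $k=0$.

\medskip
\noindent\textbf{Case 1.} No element of $\Gamma$ acts on $\fa^*$ as $\widetilde\phi$ does.

For $y_0$ outside countably many proper affine subspaces, we have $\widetilde\phi(y_0)\notin\Gamma y_0$. Then (\ref{moved}) holds for every $\mathcal B$.

\medskip
In the remaining cases $\phi_X$ has a lift $\psi=\gamma^{-1}\widetilde\phi$ which preserves $y$.

\medskip
\noindent\textbf{Case 2.} $\psi$ acts nontrivially on $\bar G$.

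The points $y_0$ such that $\psi$ acts nontrivially on $\{y_0\}\times\R^{2k}$ form a nonempty open set. By Lemma \ref{faithful}, one of them has trivial stabilizer in $\bar\Gamma$. Write $\psi(g)=g_0\alpha(g)$, where $\alpha$ is conjugation by $\exp(-X)$. The automorphism $\alpha$ is unipotent and preserves $\omega$ and $\fa$. So $\psi$ induces a map of the same kind on the reduced space over $y_0$, identified with $\exp(\fa^\omega)/\exp\fa$. By Lemma \ref{affine}, this map displaces arbitrarily large balls $\mathcal B$. They satisfy (\ref{moved}), since the stabilizer of $y_0$ is trivial.

\medskip
\noindent\textbf{Case 3.} $\psi$ acts trivially on $\bar G$.

In polynomial adapted coordinates, $\psi$ fixes $y$ and $w$ and adds a polynomial map to $\eta$. Since $\psi$ is symplectic, this map is $dh(y)$ for a polynomial $h$. If $dh$ is a constant in $A$, then $\phi_X=id$. Otherwise $\phi_X$ is unbounded by Proposition \ref{key}. \qed

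\bigskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\phi\in BI_0(M,\omega)$, and choose a symplectic isotopy from the identity to $\phi$. By Nomizu's theorem \cite{No}, every class in $H^1(M,\R)$ contains a closed left-invariant form. So the flux of the isotopy is $[\iota(X)\omega]$ for some $X$ as in Theorem \ref{precise}. The flow of $X$ has the same flux, so $\phi^{-1}\phi_X$ is Hamiltonian \cite[Chapter 10]{MS}. Hence $\phi_X$ is bounded. By Theorem \ref{precise} it is the identity, and $\phi$ is Hamiltonian. \qed

\section{The Kodaira-Thurston manifold with linear symplectic forms}\label{ktsec}

The Kodaira-Thurston manifold is $\Gamma\backslash G$, where $G=\R^4$ has the product
$$(s_1,t_1,x_1,y_1)(s,t,x,y)=(s_1+s,\ t_1+t,\ x_1+x+s_1y,\ y_1+y),$$
and $\Gamma=\Z^4$. The forms $ds$, $dt$, $dy$ and $\lambda=dx-s\,dy$ are left-invariant. The linear symplectic forms of \cite[Section 8]{H1} are
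$$a\,\lambda\wedge ds+b\,\lambda\wedge dy+e\,ds\wedge dt+f\,dy\wedge dt,\qquad be-af\ne0.$$
They are left-invariant as well, so Corollary \ref{kt} follows from Theorem \ref{main}.

Here one may take $\fa$ to be the centre, spanned by $\partial_t$ and $\partial_x$. The maps left undecided in \cite{H1} have the form
$$(s,t,x,y)\mapsto(s,\ t,\ x+\beta-acs-bcy,\ y),\qquad ac,\,bc\in\Z .$$
They are fibrewise translations, and so it is Proposition \ref{key} which settles them.

\end{document}
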